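# Second-Order Capacity of Gaussian Channels with Noisy Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treating interference as noise attains the sum capacity of a Gaussian interference channel with small cross gains. The known converse cancels entropies and requires vanishing error. We determine the exact second-order sum capacity, at every error probability, throughout the interior of the two-user noisy-interference regime. The result extends to weighted sums for any number of users under an explicit condition, and to a mixed-interference regime. The converse passes to a product subcode on which each user's departure from Gaussianity has a fixed cost. This cost enters the likelihood tests of different receivers with opposite signs and cancels. A reference fitted to the subcode then identifies the joint fluctuation of the tests. Spherical codes with single-user decoding attain the resulting bound.

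## I. Introduction

A codebook in an interference channel plays two roles. It carries a message to one receiver and acts as noise at the others. A non-Gaussian codebook makes less harmful noise, but it also carries less information. For small cross gains the loss outweighs the gain, and the sum capacity is attained by treating interference as noise [2]–[4].

That comparison concerns averages. At a fixed error probability, the sizes of the message sets depend on fluctuations of order $\sqrt n$. A code could try to use these fluctuations, for example through a thin layer that a neighboring receiver decodes only when its noise is favorable. A second-order converse must exclude every such design.

There are two obstacles. The interference density is determined by an arbitrary codebook, and it enters the converse with an unfavorable sign. The likelihoods also contain inner products of codewords of different users, which need be neither small nor Gaussian. We treat the first obstacle by partitioning each codebook according to its likelihood levels. We treat the second by fitting the output reference to the selected cells.

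### A. Contributions

1. Consider $Y_1=X_1+g_{12}X_2+Z_1$ and $Y_2=g_{21}X_1+X_2+Z_2$, with unit noise variances and powers $P_1,P_2$. Suppose that
$$|g_{21}|(1+g_{12}^2P_2)+|g_{12}|(1+g_{21}^2P_1)<1 .$$
For every joint error probability $\varepsilon\in(0,1)$, we prove
$$\max\log(M_1M_2)=nC_{\rm sum}-\sqrt n\,\min\{z_1+z_2:\Phi_{\mathbf V}(z_1,z_2)\ge1-\varepsilon\}+o(\sqrt n),$$
where $\Phi_{\mathbf V}$ is the Gaussian distribution function with an explicit covariance $\mathbf V$.
2. We prove the corresponding expansion for weighted sums with $K$ users under an explicit weak-interference condition. We also cover two-user channels in which one receiver decodes its interference with room to spare.
3. We obtain the strong converse for the sum capacity in these regimes. For two nonzero cross gains, it also holds with equality in the condition above.

### B. Relation to existing methods

The first-order theorem is due to Shang, Kramer, and Chen [2], Motahari and Khandani [3], and Annapureddy and Veeravalli [4]. We use their genie signals, which refine those of Etkin, Tse, and Wang [5]. First-order conditions for more users appear in [4], [6].

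At fixed error, Le, Tan, and Motani [7] found the second-order region under strictly very strong interference. Fong and Tan [8] proved the strong converse under strong interference. Scarlett, Tan, and Durisi [9] computed the dispersion of spherical codebooks when interference is treated as noise, and our construction is essentially theirs. To our knowledge, neither a matching converse nor a strong converse was available for noisy interference.

The plan of the converse comes from Cao's second-order image method [1], which does not treat interference channels. That method splits a code into regular components at a negligible label cost and attaches the reference measure to the component. It then cancels an uncontrolled cost between two likelihood tests, building on Xu and Zhou [10]. In our setting the tests belong to different receivers.

Product subcodes, an inflated reference on a few exceptional directions, and a normal limit for codeword inner products follow Tan's approach to the Gaussian multiple-access channel [11], [12]. The Gaussian Poincaré inequality and entropy dissipation were used for broadcast converses in [13], [14]. Polyanskiy and Wu [15] applied transportation inequalities to interference channels. The new steps here are the cancellation of the interference likelihood in probability and the self-bounding estimate of Lemma 6.

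### C. Organization

Sections II–IV develop the converse. Section V gives the matching results, Section VI compares them with known formulas, and Section VII gives a nonmatching bound. The appendices contain the normal limit and the code construction.

**Table I. Rate results.**

| Model | Result |
|---|---|
| $K$ users, admissible weights | Exact $\sqrt n$ term, Corollary 8 |
| Two users, noisy or weak one-sided interference | Exact $\sqrt n$ term, Corollary 9 |
| Two users, mixed interference | Exact $\sqrt n$ term, Corollary 10 |
| Boundary of the noisy regime | Strong converse, Proposition 11 |

## II. Interference Codes and a Gaussian Reference

### A. Operational conventions

Logarithms are natural, and $\phi_a$ is the density of $\mathcal N(0,aI_n)$. The channel has $K\ge2$ users:
$$Y_k=X_k+H_k,\qquad H_k=Z_k+\sum_{j\ne k}g_{kj}X_j. \tag{1}$$
The $Z_k$ are independent standard Gaussian vectors in $\mathbb R^n$. We write $j\to k$, and call this a link, when $j\neq k$ and $g_{kj}\ne0$.

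The messages are independent and uniform on sets of sizes $M_k$. Every codeword of user $k$ satisfies $\|x\|^2\le nP_k$, where $P_k>0$. Decoder $k$ observes $Y_k$. Let $\mathcal S$ be the event that all decoders are correct. For weights $w_k>0$, let $L_w^*(n,\varepsilon)$ be the supremum of $\sum_kw_k\log M_k$ over codes with $\Pr(\mathcal S)\ge1-\varepsilon$.

In the converse, decoder $k$ may also be told the messages of the users $j\ne k$ with $g_{kj}=0$. This is needed only for Corollary 10.

The notation $A_n\le O_P(a_n)$ means that $(A_n)_+/a_n$ is tight. Such a statement holds "on $\mathcal S$" if it holds for $A_n\mathbf 1_{\mathcal S}$. Constants depend only on the channel, the weights, and fixed auxiliary parameters.

We use two standard likelihood bounds, valid for every $\gamma>0$.

**(F1)** Suppose $M$ equiprobable messages produce output densities $p(\cdot|m)$, and let $q$ be any probability density. The probability that decoding is correct while $\log(p/q)\le\log M-\gamma$ is at most $e^{-\gamma}$. This follows by summing $q$ over the disjoint decoding sets.

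**(F2)** Suppose one random map sends densities $p,q$ to $p',q'$, and sends $A\sim p$ to $A'$. Then
$$\log\frac{p'}{q'}(A')\le\log\frac pq(A)+\gamma$$
with probability at least $1-e^{-\gamma}$. Indeed, the quotient of the two ratios has expectation at most one.

### B. Intuitive proof outline and key insights

Add Gaussian noise to a codebook, and call its relative entropy from the matching Gaussian law its *deficit*. With a genie, receiver $k$ loses the deficit of user $k$. It gains at most the deficits of its interferers, measured at larger noise levels. Deficits contract as noise is added, so the weighted losses exceed the weighted gains.

A level partition turns this comparison into a statement in probability. On one product cell, every relevant log-likelihood ratio is close to its mean. The deficits then act as a deterministic transfer of rate among the users, and the transfer has nonpositive weighted sum.

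The deficits also control the codeword inner products. After a few directions are removed, the inner products are much smaller than the total deficit, up to $O(\sqrt n)$. A good code must therefore have total deficit $O(\sqrt n)$. This forces the inner products to be asymptotically normal.

### C. The reference case of Gaussian inputs

Put
$$N_k=1+\sum_{j\ne k}g_{kj}^2P_j,\quad T_k=P_k+N_k,\quad \sigma_k=\frac{P_k}{N_k},\quad C_k=\tfrac12\log(1+\sigma_k).$$
The Gaussian score of receiver $k$ is
$$\imath_k=\log\frac{\phi_{N_k}(Y_k-X_k)}{\phi_{T_k}(Y_k)} .$$
If $\|X_j\|^2=nP_j$ for all $j$, expanding the squares gives
$$\imath_k=nC_k+\sum_{i<j}\alpha^k_{ij}\langle X_i,X_j\rangle+\frac{\langle U_k,Z_k\rangle}{T_k}-\frac{\sigma_k(\|Z_k\|^2-n)}{2T_k}. \tag{2}$$
Here $U_k=X_k-\sigma_k\sum_{j\ne k}g_{kj}X_j$, and the symmetric coefficients are
$$\alpha^k_{kj}=\frac{g_{kj}}{T_k},\qquad \alpha^k_{ij}=-\frac{\sigma_kg_{ki}g_{kj}}{T_k}\quad(k\notin\{i,j\}).$$
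Define the positive definite matrix
$$\mathbf V_{kl}=\sum_{i<j}\alpha^k_{ij}\alpha^l_{ij}P_iP_j+\mathbf 1\{k=l\}\,\frac{P_k+\sigma_k^2(N_k-\frac12)}{T_k^2}. \tag{3}$$
Let $\Phi_{\mathbf V}$ be the distribution function of $\mathcal N(0,\mathbf V)$, and set
$$h_w(r)=\max_{w\cdot z\le r}\Phi_{\mathbf V}(z),\qquad \psi_w(\varepsilon)=\min\{w\cdot z:\Phi_{\mathbf V}(z)\ge1-\varepsilon\}. \tag{4}$$
The maximum is attained, because some coordinate tends to $-\infty$ whenever $z$ escapes to infinity in the halfspace. The function $\Phi_{\mathbf V}$ is Lipschitz and strictly increasing in each coordinate. Hence $h_w$ increases continuously and strictly from zero to one, and $\psi_w(\varepsilon)=h_w^{-1}(1-\varepsilon)$.

Call $w$ **admissible** if there are $\theta_k\in(0,1)$ and numbers $t_{kj}$, one for each link, such that, with $s_k=N_k^2/\theta_k$,
$$\sum_{j:\,j\to k}g_{kj}^2t_{kj}\le1-\theta_k\quad\text{for all }k, \tag{5}$$
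$$t_{kj}>s_j\ \text{ for all links},\qquad \sum_{k:\,j\to k}w_k\frac{P_j+s_j}{P_j+t_{kj}}<w_j\quad\text{for all }j. \tag{6}$$
Call $w$ **weakly admissible** if this holds with nonstrict inequalities in (6).

Fix such parameters. Take independent centered isotropic Gaussian vectors $G_k$, $G_{kj}$, and $Z_k^\circ$, independent of the messages. Their variances per coordinate are $s_k$, $t_{kj}$, and the slack in (5), respectively. We may realize the channel noise as
$$Z_k=\frac{N_k}{s_k}G_k+\sum_{j\to k}g_{kj}G_{kj}+Z_k^\circ .$$
Define
$$S_k=X_k+G_k,\qquad \widetilde X_{kj}=X_j+G_{kj},\qquad \Lambda_k=Y_k-c_kS_k,$$
$$R_k=H_k-\frac{N_k}{s_k}G_k=\sum_{j\to k}g_{kj}\widetilde X_{kj}+Z_k^\circ .$$
The accompanying constants are $c_k=T_k/(P_k+s_k)$, $u_k=T_k(1-c_k)$, and $v_k=N_k-\theta_k$. They are positive, since $s_k>N_k$ and $\theta_k<1$. The vector $S_k$ is the genie signal of [2]–[4].

**Lemma 1 (Genie identity).** *For arbitrary inputs,*
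$$\imath_k=\log\frac{\phi_{s_k}(G_k)\,\phi_{v_k}(R_k)}{\phi_{P_k+s_k}(S_k)\,\phi_{u_k}(\Lambda_k)}. \tag{7}$$
*Moreover,*
$$\frac{1-c_k}{u_k}=\frac1{T_k},\qquad \frac1{v_k}-\frac1{u_k}=\frac{\sigma_k}{T_k}. \tag{8}$$

*Proof.* Omit the index $k$. Factor, in both orders, the density of a Gaussian pair with variances $N,s$ and covariance $N$. This gives the algebraic identity
$$\phi_s(G)\phi_v(R)=\phi_N(H)\phi_{s-N}(G-H).$$
A pair with variances $T,P+s$ and covariance $T$ similarly gives
$$\phi_{P+s}(S)\phi_u(\Lambda)=\phi_T(Y)\phi_{s-N}(S-Y).$$
Since $S-Y=G-H$, division proves (7). For (8), use $1/u=1/T+1/(s-N)$ and $1/v=1/N+1/(s-N)$. ∎

## III. Level Partitions and Regular Subcodes

Append one coordinate to each codeword so that its power constraint holds with equality, and let the decoders ignore that coordinate. This increases $n$ by one and preserves $\Pr(\mathcal S)$. In the converse we therefore assume $\|X_j\|^2=nP_j$ for all $j$.

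### A. The deficit of a smoothed codebook

Let $W$ be standard Gaussian and independent of $X_j$, and let $p_{j,\tau}$ be the density of $X_j+\sqrt\tau W$. Define
$$F_{j,\tau}=\log\frac{p_{j,\tau}}{\phi_{P_j+\tau}},\qquad D_j(\tau)=\mathbb E F_{j,\tau}(X_j+\sqrt\tau W),\qquad J_j(\tau)=\mathbb E\|\nabla F_{j,\tau}(X_j+\sqrt\tau W)\|^2 .$$
Thus $D_j(\tau)\ge0$ is the deficit of user $j$ at noise level $\tau$.

**Lemma 2 (Contraction).** *For $0<s<t$,*
$$D_j(t)\le\frac{P_j+s}{P_j+t}D_j(s),\qquad J_j(t)\le\frac{2D_j(s)}{t-s}. \tag{9}$$
*Also $J_j(s)\le n/s$ and $D_j(s)\le\frac n2\log(1+P_j/s)$.*

*Proof.* Along the Ornstein–Uhlenbeck flow, let $\mathcal D(u)$ and $\mathcal I(u)$ be the relative entropy and relative Fisher information with respect to the standard Gaussian law. The standard dissipation formulas [16, Ch. 5] are
$$\mathcal D'=-\mathcal I,\qquad \mathcal D(u)\le e^{-2u}\mathcal D(0),\qquad \mathcal I(u)\le e^{-2(u-u')}\mathcal I(u')\quad(u'\le u).$$
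Integration gives $\mathcal D(0)\ge\frac12(e^{2u}-1)\mathcal I(u)$.

Start the flow at $(X_j+\sqrt sW)/\sqrt{P_j+s}$, and take $e^{2u}=(P_j+t)/(P_j+s)$. Then $\mathcal D(0)=D_j(s)$, $\mathcal D(u)=D_j(t)$, and $\mathcal I(u)=(P_j+t)J_j(t)$. This proves (9).

Integration by parts shows that $J_j(s)$ equals the Fisher information of $p_{j,s}$ minus $n/(P_j+s)$. That Fisher information is at most $n/s$. The last claim follows from $h(X_j+\sqrt sW)\ge h(\sqrt sW)$. ∎

### B. One partition for several noise levels

A product subcode restricts each message to a subset and keeps the decoders. Its messages remain independent and uniform.

**Lemma 3 (Level partition).** *Fix a finite set $\mathcal T\subset(0,\infty)$. Every code has a product subcode with the following properties. Each $\log M_j$ decreases by $O(\log n)$, and $\Pr(\mathcal S)$ decreases by at most $K/n$. With $F$, $D$, and $J$ computed from the subcode,*
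$$F_{j,\tau}(X_j+\sqrt\tau W)=D_j(\tau)+O_P\big(\log n+\sqrt{J_j(\tau)}\big) \tag{10}$$
*for all $j$ and all $\tau\in\mathcal T$.*

*Proof.* Mark the quantities of the original code by a superscript $0$. For each codeword $x$, put
$$f^0_{j,\tau}(x)=\mathbb EF^0_{j,\tau}(x+\sqrt\tau W).$$
The density $p^0_{j,\tau}$ is a mixture of Gaussians centered on a sphere of radius $\sqrt{nP_j}$. Therefore $|F^0_{j,\tau}(y)|=O(n+\|y\|^2)$ and $|f^0_{j,\tau}|=O(n)$.

Partition the messages of user $j$ by the label $(\lfloor f^0_{j,\tau}\rfloor)_{\tau\in\mathcal T}$. There are at most $B_n=n^{O(1)}$ cells. Discard those of probability below $1/(nB_n)$, which removes probability at most $1/n$ per user. By averaging, some product of remaining cells has conditional success probability at least $\Pr(\mathcal S)-K/n$. Select that product.

For the subcode, $p_{j,\tau}\le nB_np^0_{j,\tau}$. Also $\mathbb E[p^0_{j,\tau}/p_{j,\tau}]\le1$ under $p_{j,\tau}$. These two facts give
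$$\mathbb E|F_{j,\tau}-F^0_{j,\tau}|\le\log(nB_n)+1 .$$
Hence $f_{j,\tau}(X_j)=\mathbb E[F_{j,\tau}\mid X_j]$ is within $O(\log n)$ of a constant in $L^1$. Its mean is $D_j(\tau)$, so
$$\mathbb E|f_{j,\tau}(X_j)-D_j(\tau)|=O(\log n).$$

Finally, the Gaussian Poincaré inequality $\operatorname{Var}f(W)\le\mathbb E\|\nabla f(W)\|^2$ gives
$$\mathbb E\operatorname{Var}(F_{j,\tau}\mid X_j)\le\tau J_j(\tau).$$
Together these estimates prove (10). ∎

We call a code satisfying (10) **regular** on $\mathcal T$.

## IV. Cell-Dependent References and the Joint Likelihood Bound

Throughout this section, $w$ is weakly admissible and $1\le d\le n$. Put
$$\Delta=\sum_jD_j(s_j),\qquad \Sigma_j=\mathbb EX_jX_j^{\mathsf T}.$$
Lemma 2 gives $\Delta=O(n)$.

### A. Directions of high energy

Let $\lambda=4\max_j(P_j+s_j)$. Let $\Pi$ be the orthogonal projection onto the span of all eigenvectors of $\Sigma_1,\dots,\Sigma_K$ with eigenvalue above $\lambda$. Define $\Pi_*$ in the same way, with threshold $\lambda+\Delta/d$. Its range lies in that of $\Pi$.

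**Lemma 4 (Exceptional directions).** *We have*
$$\operatorname{rank}\Pi=O(\Delta),\qquad \operatorname{rank}\Pi_*=O(d),\qquad \mathbb E\|\Pi X_j\|^2=O(\Delta),$$
*and $(I-\Pi)\Sigma_j(I-\Pi)\preceq\lambda I$. For $i\ne j$,*
$$\mathbb E\langle X_i,(I-\Pi)X_j\rangle^2=O(n),\qquad \mathbb E\langle X_i,(\Pi-\Pi_*)X_j\rangle^2=O(\Delta+\Delta^2/d). \tag{11}$$

*Proof.* Let $\nu_1,\dots,\nu_n$ be the eigenvalues of $(\Sigma_j+s_jI)/(P_j+s_j)$. The Gaussian maximum-entropy bound gives
$$D_j(s_j)\ge\tfrac12\sum_l(\nu_l-1-\log\nu_l).$$
Each summand is nonnegative, and it is at least $\nu_l/3$ when $\nu_l\ge4$. Thus the eigenvalues of $\Sigma_j$ above $\lambda$ have sum $O(\Delta)$. This proves both rank bounds. It also gives
$$\operatorname{tr}(\Pi\Sigma_j)\le O(\Delta)+\lambda\operatorname{rank}\Pi=O(\Delta).$$

By construction, the quadratic form of each $\Sigma_j$ is at most $\lambda$ on unit vectors in the range of $I-\Pi$. It is at most $\lambda+\Delta/d$ on unit v\!ectors in the range of $I-\Pi_*$. For any projection $Q$, independence gives $\mathbb E\langle X_i,QX_j\rangle^2=\operatorname{tr}(Q\Sigma_iQ\Sigma_j)$. The two expectations in (11) are therefore at most $\lambda nP_j$ and $(\lambda+\Delta/d)\operatorname{tr}(\Pi\Sigma_j)$. ∎

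Remove the exceptional directions from the inner products in (2), and set
$$\sqrt n\,\xi_k=\sum_{i<j}\alpha^k_{ij}\langle X_i,(I-\Pi_*)X_j\rangle+\frac{\langle U_k,Z_k\rangle}{T_k}-\frac{\sigma_k(\|Z_k\|^2-n)}{2T_k}. \tag{12}$$
By (11), $\sqrt n\,\xi_k=O_P(\sqrt n+\Delta/\sqrt d)$.

### B. Likelihood tests with matched costs

**Proposition 5 (Simultaneous tests).** *On $\mathcal S$, for every $k$,*
$$\log M_k\le nC_k+\sqrt n\,\xi_k-F_{k,s_k}(S_k)+\sum_{j\to k}F_{j,t_{kj}}(\widetilde X_{kj})+O_P(d\log n+\sqrt\Delta). \tag{13}$$

*Proof.* Let $\phi_a^*$ be the centered Gaussian density with covariance $a(I-\Pi_*)+b_n\Pi_*$, where $b_n$ has exact order $n$. We take $b_n=n$ unless stated otherwise. If $\mathbb E\|A\|^2=O(n)$, then
$$\log\phi^*_a(A)=\log\phi_a(A)+\frac{\|\Pi_*A\|^2}{2a}+O_P(d\log n). \tag{14}$$

*The output test.* Give $S_k$ to receiver $k$. Given $X_k$, the pair $(Y_k,S_k)$ has density $\phi_{s_k}(G_k)\,p_{R_k}(R_k)$, where $p_{R_k}$ is the true density of $R_k$. Messages of users without a link to $k$ do not affect this law.

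Apply (F1), conditionally on any such messages, with the reference density $p_{k,s_k}(S_k)\,\phi^*_{u_k}(\Lambda_k)$. Equations (7) and (14) give, on $\mathcal S$,
$$\log M_k\le\imath_k-F_{k,s_k}(S_k)+\log\frac{p_{R_k}}{\phi_{v_k}}(R_k)-\frac{\|\Pi_*\Lambda_k\|^2}{2u_k}+O_P(d\log n). \tag{15}$$

*The interference density.* The vectors $\widetilde X_{kj}$, for $j\to k$, are independent. The map that forms $R_k$ from them sends $\prod_jp_{j,t_{kj}}$ to $p_{R_k}$. If $k$ has an incoming link, the same map sends $\prod_j\phi^*_{P_j+t_{kj}}$ to a density $\phi^*_{v_k}$ with $b_n$ of order $n$. Hence (F2) and (14) give
$$\log\frac{p_{R_k}}{\phi_{v_k}}(R_k)\le\sum_{j\to k}\Big[F_{j,t_{kj}}(\widetilde X_{kj})-\frac{\|\Pi_*\widetilde X_{kj}\|^2}{2(P_j+t_{kj})}\Big]+\frac{\|\Pi_*R_k\|^2}{2v_k}+O_P(d\log n). \tag{16}$$
If $k$ has no incoming link, the left side is zero and (16) still holds.

*The exceptional directions.* Substituting (16) into (15) leaves the quadratic term
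$$\frac{\|\Pi_*R_k\|^2}{2v_k}-\sum_{j\to k}\frac{\|\Pi_*\widetilde X_{kj}\|^2}{2(P_j+t_{kj})}-\frac{\|\Pi_*\Lambda_k\|^2}{2u_k}. \tag{17}$$
Each vector here is a signal plus isotropic Gaussian noise independent of the codewords. The signals are, respectively,
$$\sum_{j\to k}g_{kj}X_j,\qquad X_j,\qquad (1-c_k)X_k+\sum_{j\to k}g_{kj}X_j .$$
By Lemma 4, deleting the noises changes (17) by $O_P(d+\sqrt\Delta)$.

In the remaining form, each $\|\Pi_*X_j\|^2$ has a nonpositive coefficient, because (5) implies $g_{kj}^2(P_j+t_{kj})\le v_k$. By (8), the coefficient of $\langle X_i,\Pi_*X_j\rangle$ is $-\alpha^k_{ij}$ for $i<j$. Adding (17) to (2) therefore gives at most $nC_k+\sqrt n\,\xi_k+O_P(d+\sqrt\Delta)$. This proves (13). ∎

Let $\kappa\ge0$ be the smallest slack among the weighted inequalities in (6). It is positive when (6) holds strictly.

**Lemma 6 (Self-bounding deficit).** *Consider codes that are regular at all levels $s_j$ and $t_{kj}$, with $\Pr(\mathcal S)$ bounded away from zero. Then*
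$$\sum_kw_k(\log M_k-nC_k)\le-\kappa\Delta+O\big(\sqrt n+d\log n+\Delta/\sqrt d\big). \tag{18}$$

*Proof.* By (10) and the bound $J_j(\tau)\le n/\tau$, each $F$ in (13) equals its deficit up to $O_P(\sqrt n)$. Multiply (13) by $w_k$, sum over $k$, and collect the deficits by user. By (9), their total is
$$-\sum_j\Big[w_jD_j(s_j)-\sum_{k:\,j\to k}w_kD_j(t_{kj})\Big]\le-\kappa\Delta .$$
Thus (18) holds on $\mathcal S$ with $O_P$ in place of $O$. Choose the constant so that the exceptional probability is smaller than $\Pr(\mathcal S)$. The inequality then holds at some outcome, and both of its sides are deterministic. ∎

### C. The exact success profile

**Theorem 7.** *Let $w$ be admissible and let $r\in\mathbb R$. Every sequence of codes with*
$$\sum_kw_k\log M_k\ge n\sum_kw_kC_k-r\sqrt n-o(\sqrt n) \tag{19}$$
*satisfies $\limsup_n\Pr(\mathcal S)\le h_w(r)$. Some sequence satisfying (19) has $\Pr(\mathcal S)\to h_w(r)$.*

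*Proof.* The construction is in Appendix B. For the converse, pass to a subsequence on which $\Pr(\mathcal S)$ tends to its limit superior, which we may assume positive.

Choose $s_j'>s_j$ so close to $s_j$ that (6) still holds with $s_j'$ in place of $s_j$. By Lemma 3, we may assume that the codes are regular at all levels $s_j$, $s_j'$, and $t_{kj}$. This preserves (19) and does not decrease the limiting success probability.

Take $d=\lceil n^{1/4}\rceil$. Equations (18) and (19) give $\kappa\Delta\le O(\sqrt n)+o(\Delta)$. Hence
$$\Delta=O(\sqrt n). \tag{20}$$
By (9), the Fisher informations $J_j(s_j')$ and $J_j(t_{kj})$ are also $O(\sqrt n)$. At these levels, (10) therefore holds with error $O_P(n^{1/4})$.

Add independent noise of variance $s_k'-s_k$ to $S_k$. By (F2) and (10),
$$F_{k,s_k}(S_k)\ge D_k(s_k')-O_P(n^{1/4}).$$
Proposition 5 now gives, on $\mathcal S$ and for every $k$,
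$$\log M_k\le nC_k+a_k+\sqrt n\,\xi_k+o_P(\sqrt n),\qquad a_k=-D_k(s_k')+\sum_{j\to k}D_j(t_{kj}). \tag{21}$$
The vector $a$ is deterministic. The contraction (9), applied from the levels $s_j'$, gives $w\cdot a\le0$.

Put $z_k=(nC_k+a_k-\log M_k)/\sqrt n$. Then $w\cdot z\le r+o(1)$. For each fixed $\eta>0$, (21) implies
$$\Pr(\mathcal S)\le\Pr\{-\xi_k\le z_k+\eta\ \text{ for all }k\}+o(1).$$
Appendix A shows that (20) implies $\xi\Rightarrow\mathcal N(0,\mathbf V)$. The limit law is symmetric and has a continuous distribution function, so the convergence is uniform over all thresholds. Consequently
$$\limsup_n\Pr(\mathcal S)\le h_w\Big(r+\eta\sum_kw_k\Big).$$
Let $\eta\downarrow0$. ∎

## V. Tight Second-Order Rate Applications

### A. Any number of users

**Corollary 8.** *For admissible $w$ and $0<\varepsilon<1$,*
$$L^*_w(n,\varepsilon)=n\sum_kw_kC_k-\sqrt n\,\psi_w(\varepsilon)+o(\sqrt n). \tag{22}$$
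*The unit weight vector is admissible whenever*
$$2(K-1)(P_j+2N_j^2)\sum_{k\ne j}g_{kj}^2<1\quad\text{for all }j .$$

*Proof.* For $r<\psi_w(\varepsilon)$, Theorem 7 excludes success probability $1-\varepsilon$. For $r>\psi_w(\varepsilon)$, it attains that probability with a strict margin. This proves (22). For the last claim, take $\theta_k=1/2$ and $t_{kj}=1/(2(K-1)g_{kj}^2)$. ∎

Since (22) holds for every $\varepsilon<1$, the strong converse follows.

### B. Two users with noisy interference

For $K=2$, (3) becomes
$$\mathbf V_{kk}=\frac{P_kN_k+\sigma_k^2(N_k-\frac12)}{T_k^2},\qquad \mathbf V_{12}=\frac{g_{12}g_{21}P_1P_2}{T_1T_2}. \tag{23}$$

**Corollary 9 (Second-order sum capacity).** *Suppose that*
$$|g_{21}|N_1+|g_{12}|N_2<1. \tag{24}$$
*For every $0<\varepsilon<1$, the largest value of $\log(M_1M_2)$ at joint error probability $\varepsilon$ is*
$$n(C_1+C_2)-\sqrt n\,\min\{z_1+z_2:\Phi_{\mathbf V}(z_1,z_2)\ge1-\varepsilon\}+o(\sqrt n). \tag{25}$$

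*Proof.* Choose $\theta_1+\theta_2=1$ with $\theta_1>|g_{21}|N_1$ and $\theta_2>|g_{12}|N_2$. For each link $j\to k$, put $t_{kj}=\theta_j/g_{kj}^2$. Then (5) holds, and $t_{kj}>N_j^2/\theta_j=s_j$. Each user has at most one outgoing link, so (6) holds with $w=(1,1)$. Apply Corollary 8. ∎

Condition (24) is the strict form of the noisy-interference condition in [2]–[4]. It includes every one-sided channel with $g_{21}=0$ and $|g_{12}|<1$, at all powers.

### C. Two users with mixed interference

**Corollary 10.** *Suppose that $|g_{12}|<1$ and $g_{21}^2(1+g_{12}^2P_2)>1+P_2$. Then (25) holds, with $C_k$ and $\mathbf V$ computed for the one-sided channel obtained by setting $g_{21}=0$.*

*Proof.* In the one-sided channel, a second decoder that is told the first message can add $g_{21}X_1$ to its output. It can then run any decoder for the mixed channel. Our converse allows this side information, so it gives the upper bound.

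For the lower bound, use the codes of Appendix B. The hypothesis says that
$$\tfrac12\log\Big(1+\frac{g_{21}^2P_1}{1+P_2}\Big)>C_1 .$$
Receiver 2 first applies the threshold decoder of Appendix B to user 1, treating $X_2$ as noise. By the law of large numbers and this first-order margin, its error probability vanishes. It then subtracts $g_{21}X_1$ and decodes as in the one-sided channel. ∎

## VI. Comparison with Gaussian Coding Theorems

The diagonal of (3) can be written as
$$\mathbf V_{kk}=\frac{\sigma_k(\sigma_k+2)}{2(1+\sigma_k)^2}-\frac{\sigma_k^2}{2T_k^2}\sum_{j\ne k}g_{kj}^4P_j^2 .$$
The first term is the dispersion of a Gaussian channel with signal-to-noise ratio $\sigma_k$ [18]. The correction reflects the fixed energy of the interfering codewords, as in the random-coding analysis of [9]. Theorem 7 shows that no other codebook or decoder improves the resulting weighted sum at order $\sqrt n$.

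The sum capacity does not depend on the signs of the cross gains, but its second-order term does. A bivariate Gaussian distribution function increases strictly with the covariance. By (23), the backoff in (25) is strictly smaller for $g_{12}g_{21}>0$ than for the same magnitudes with $g_{12}g_{21}<0$.

## VII. Nonmatching Rate Bounds

With equality in (6), Lemma 6 no longer forces the deficits to be small. It still gives a strong converse.

**Proposition 11.** *If $w$ is weakly admissible, then for every $0<\varepsilon<1$,*
$$-O(\sqrt n)\le L_w^*(n,\varepsilon)-n\sum_kw_kC_k\le O(n^{2/3}\log n).$$
*This applies to the two-user sum rate when $g_{12}g_{21}\ne0$ and (24) holds with equality.*

*Proof.* The construction in Appendix B does not use admissibility, so it gives the lower bound. For the upper bound, apply Lemma 3 and then Lemma 6, with $d=\lceil n^{2/3}\rceil$, $\kappa\ge0$, and $\Delta=O(n)$. In the two-user equality case, take $\theta_j=|g_{kj}|N_j$ and $t_{kj}=s_j$. ∎

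## VIII. Discussion and Conclusion

In the interior of the noisy-interference regime, treating interference as noise is optimal at second order. On a regular product cell, the deficits act only through the deterministic transfer $a$ in (21). A choice of message sizes already achieves any such transfer. In particular, opportunistic decoding of a thin interference layer cannot improve the $\sqrt n$ term.

We have not determined the second-order coefficient when (24) holds with equality. For three or more users, (16) bounds the deficit of a sum by the sum of the individual deficits. Our condition can therefore be more restrictive than the first-order conditions in [4], [6]. Nonadmissible weights and the maximal-error criterion are not treated.

## Appendix A. The Joint Normal Limit

**Lemma A.1 (Inner products).** *Let $A_1,\dots,A_K$ be independent random vectors in $\mathbb R^m$, where $m/n\to1$. Suppose that $\mathbb EA_jA_j^{\mathsf T}\preceq\lambda I$ and $\|A_j\|^2/n\to P_j$ in probability. Suppose also that*
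$$D\big(A_j+\sqrt{s_j}W\,\big\|\,\mathcal N(0,(P_j+s_j)I)\big)=o(n).$$
*Then the variables $\langle A_i,A_j\rangle/\sqrt n$, for $i<j$, converge jointly to independent $\mathcal N(0,P_iP_j)$ variables.*

*Proof.* Fix symmetric real coefficients $\omega_{ij}$, and consider
$$Q=n^{-1/2}\sum_{i<j}\omega_{ij}\langle A_i,A_j\rangle .$$
We replace the vectors, one at a time, by independent $\mathcal N(0,P_jI)$ vectors. We show that each replacement changes $\mathbb Ee^{\mathrm iQ}$ by $o(1)$.

At step $j$, write $Q=Q_0+\langle A_j,b\rangle/\sqrt n$. The pair $(Q_0,b)$ depends only on the other vectors, some of which have already been replaced. These vectors are independent and have bounded second-moment matrices, so their pairwise inner products are $O_P(\sqrt n)$. It follows that
$$\mathbb Ebb^{\mathsf T}\preceq cI,\qquad \|b\|^2/n\to\beta:=\sum_{i\ne j}\omega_{ij}^2P_i\quad\text{in probability},$$
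for a constant $c$.

For a law $\mu$, let $\chi(\mu)=\mathbb E\exp\{\mathrm i(Q_0+\langle A,b\rangle/\sqrt n)\}$, where $A\sim\mu$ is independent of $(Q_0,b)$. Integrating out Gaussian noise gives, uniformly in $\mu$,
$$\chi\big(\mu*\mathcal N(0,s_jI)\big)=e^{-s_j\beta/2}\chi(\mu)+o(1). \tag{A.1}$$
Coupling two laws independently of $(Q_0,b)$ gives
$$|\chi(\mu)-\chi(\mu')|\le\sqrt{c/n}\;\mathcal W_2(\mu,\mu'), \tag{A.2}$$
where $\mathcal W_2$ is the quadratic Wasserstein distance.

Talagrand's inequality [17] states that $\mathcal W_2(\mu,\mathcal N(0,aI))^2\le2aD(\mu\|\mathcal N(0,aI))$. Thus the law of $A_j+\sqrt{s_j}W$ is within distance $o(\sqrt n)$ of $\mathcal N(0,(P_j+s_j)I)$. By (A.2), these two laws have the same value of $\chi$ up to $o(1)$. Applying (A.1) to both removes the noise and completes the replacement step.

After all replacements, the ordinary central limit theorem gives
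$$\mathbb Ee^{\mathrm iQ}\to\exp\Big\{-\tfrac12\sum_{i<j}\omega_{ij}^2P_iP_j\Big\}.$$
Since the coefficients were arbitrary, the joint limit follows. ∎

We now prove that $\xi\Rightarrow\mathcal N(0,\mathbf V)$ when $\Delta=O(\sqrt n)$ and $d=\lceil n^{1/4}\rceil$. By (11),
$$\langle X_i,(\Pi-\Pi_*)X_j\rangle=o_P(\sqrt n),$$
so $\Pi$ may replace $\Pi_*$ in (12).

Apply Lemma A.1 to $A_j=(I-\Pi)X_j$, viewed in the range of $I-\Pi$. Lemma 4 supplies the conditions on dimension, norms, and second moments. Data processing bounds the required relative entropy by $D_j(s_j)=o(n)$. This gives the joint limit of the inner products in (12).

Lemma 4 also gives $\langle X_i,X_j\rangle=O_P(\sqrt n)$ for $i\ne j$. Hence
$$\|U_k\|^2/n\to P_k+\sigma_k^2(N_k-1)\quad\text{in probability}.$$
Given the codewords, the pairs $(\langle U_k,Z_k\rangle,\|Z_k\|^2)$ are independent across $k$. By rotational invariance, each has the law of $(\|U_k\|Z_{k,1},\|Z_k\|^2)$, where $Z_{k,1}$ is the first coordinate of $Z_k$.

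The noise terms of $\xi_k$ therefore converge to a centered normal variable with variance
$$\frac{P_k+\sigma_k^2(N_k-1)+\sigma_k^2/2}{T_k^2}.$$
These limits are independent across $k$ and independent of the inner products. The resulting covariance matrix is (3).

## Appendix B. Construction Attaining the Bound

Choose $z$ attaining $h_w(r)$, and put $M_k=\lfloor\exp(nC_k-\sqrt n\,z_k)\rfloor$. These sizes satisfy (19).

Draw the codewords of user $k$ independently from $\mathcal N(0,P_kI_n)$ conditioned on
$$nP_k-1\le\|x\|^2\le nP_k .$$
The conditioning event has probability at least $c/\sqrt n$ for some $c>0$, by Stirling's formula for the chi-square density. Receiver $k$ looks for a unique codeword $x$ with
$$\log\frac{\phi_{N_k}(Y_k-x)}{\phi_{T_k}(Y_k)}\ge\log M_k+2\log n .$$

An incorrect codeword is independent of $Y_k$. Since $\phi_{P_k}*\phi_{N_k}=\phi_{T_k}$, its likelihood ratio has conditional mean at most $\sqrt n/c$. By Markov's inequality and a union bound, some incorrect codeword passes its test with probability $O(n^{-3/2})$.

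For the transmitted codewords, (2) holds up to $O(1)$. By rotational invariance, we can write $X_j=\rho_j\Gamma_j$, where the $\Gamma_j\sim\mathcal N(0,P_jI_n)$ are independent and $\rho_j\to1$ in probability. The multivariate central limit theorem and Slutsky's lemma give
$$\big((\imath_k-nC_k)/\sqrt n\big)_{k\le K}\Rightarrow\mathcal N(0,\mathbf V).$$
The ensemble success probability therefore tends to $\Phi_{\mathbf V}(z)=h_w(r)$. At each blocklength, fix codebooks that do at least as well as the ensemble average. For admissible $w$, the converse shows that their success probability has the same limit. This completes the proof of Theorem 7. ∎
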